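\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\qp}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vmo}{\operatorname{vm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Exceptional Points and Optimal Overshoot]{Gibbs Phenomenon of Framelet Expansions: Exceptional Points and Optimal Overshoot}
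\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han proved that a compactly supported dual framelet exhibits the Gibbs phenomenon at every point if its scaling function is continuous and its synthesis wavelets have two vanishing moments. He left open the case in which only the analysis wavelets have two or more vanishing moments. We show that in this case the Gibbs phenomenon occurs outside a set of Hausdorff dimension less than one, and we determine exactly which exceptional sets arise for continuous generators. In particular, arbitrarily many vanishing moments are compatible with the absence of overshoot at all dyadic rationals, but not at all points. We also remove the continuity assumption from Han's theorem by identifying its exceptional points. For $r$ scaling functions and a kernel of width $N$, the overshoot is at least $(8rN)^{-2}$ almost everywhere, and this order is attained by tight framelets with any prescribed number of vanishing moments. Finally, every compactly supported real scalar orthogonal wavelet other than the Haar wavelet exhibits the Gibbs phenomenon at every point, with no assumption on smoothness or vanishing moments.
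\end{abstract}

\maketitle

\section{Introduction}

A truncated wavelet or framelet expansion of a function with a jump usually overshoots near the jump, and the overshoot persists as more levels are added. This is the analogue of the Gibbs phenomenon of Fourier series, for which we refer to \cite{gs97,jerbook}. The wavelet and framelet cases are treated in \cite{han19,kel96,ml18,rf05,shen11,sv96}. In this paper we ask at which points the overshoot can be avoided and how small it can be made.

We use the setting of Han \cite{han19}. \emph{Throughout the paper, all generators are real-valued compactly supported functions in $L_2(\R)$.} Write $f_{j;k}:=2^{j/2}f(2^j\cdot-k)$ and $\wh f(\xi):=\int_\R f(x)e^{-ix\xi}dx$. Let $\phi,\tilde\phi$ be column vectors of $r$ generators, and let $\psi,\tilde\psi$ be column vectors of generators of a common length. The pair $\{\phi;\psi\}$ is a \emph{framelet} if the entries of $\phi_{0;k}$ and $\psi_{j;k}$, for $j\ge0$ and $k\in\Z$, form a frame of $L_2(\R)$. It is a \emph{tight framelet} if both frame bounds are $1$, and an \emph{orthogonal wavelet} if the frame is an orthonormal basis. Two framelets form a \emph{dual framelet} $(\{\tilde\phi;\tilde\psi\},\{\phi;\psi\})$ if
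\begin{equation}\label{df}
f=\sum_{k\in\Z}\la f,\tilde\phi_{0;k}\ra\phi_{0;k}+\sum_{j=0}^\infty\sum_{k\in\Z}\la f,\tilde\psi_{j;k}\ra\psi_{j;k},\qquad f\in L_2(\R),
\end{equation}
where the inner products are row vectors. A tight framelet is dual to itself. The number $\vmo(\psi)$ of \emph{vanishing moments} is the order of the zero of $\wh\psi$ at the origin. It is at least one for every framelet.

Keeping only the levels $j<n$ in \eqref{df} gives the \emph{quasi-projection operator}
\begin{equation}\label{qp}
\qp_nf:=\sum_{k\in\Z}\la f,\tilde\phi_{n;k}\ra\phi_{n;k};
\end{equation}
see \cite[Proposition~3.1]{han19}. Formula \eqref{qp} makes sense for any $\phi,\tilde\phi$ and any locally square integrable $f$. The operator $\qp:=\qp_0$ has the kernel
\[
K(x,y):=\sum_{k\in\Z}\phi(x-k)^\tp\tilde\phi(y-k).
\]
We say that $\qp$ has \emph{width at most $N$} if $K(x,y)=0$ almost everywhere on $|x-y|>N$. Let $s_t:=\sgn(\cdot-t)$. The \emph{overshoot} at a point $x$ and the \emph{exceptional set} are
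\[
G(x):=\limsup_{n\to\infty}\ \esssup_{y\in\R}\big(s_x(y)[\qp_ns_x](y)-1\big),\qquad \EE:=\{x\in\R: G(x)=0\}.
\]
If $\qp1=1$, then $\qp_ns_x=s_x$ outside $[x-2^{-n}N,x+2^{-n}N]$. Hence $G\ge0$, and the Gibbs phenomenon in the sense of \cite[Definition~2.1]{han19} occurs at $x$ exactly when $x\notin\EE$.

The main result of \cite{han19} on framelets, Theorem~5.5 there, says that $\EE=\emptyset$ if $\phi$ is continuous and $\vmo(\psi)\ge2$. The approximation order of the expansion, however, is guaranteed by $\vmo(\tilde\psi)$. At the end of \cite[Section~3]{han19}, Han asked for dual framelets with $\vmo(\psi)=1$ and $\vmo(\tilde\psi)\ge2$ that are free of the Gibbs phenomenon. Our first theorem covers this remaining range and needs no continuity. For a closed subset $F$ of $\T:=\R/\Z$, put
\[
X_F:=\{x\in\R:\ \text{every cluster point of } (2^nx \bmod 1)_{n\ge0} \text{ lies in } F\}.
\]

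\begin{theorem}\label{thm:main}
Items {\rm(i)} and {\rm(ii)} hold for every dual framelet $(\{\tilde\phi;\tilde\psi\},\{\phi;\psi\})$, and item {\rm(iii)} is a converse.
\begin{enumerate}
\item[(i)] If $\vmo(\psi)\ge2$, then $x\in\EE$ if and only if $\qp_ns_x=s_x$ for all large $n$. All such points are rational, there are none if $\phi$ is continuous, and $\inf_{x\notin\EE}G(x)>0$.
\item[(ii)] If $\vmo(\psi)+\vmo(\tilde\psi)\ge3$, then $\EE\subseteq X_F$ for a closed set $F\ne\T$, with equality if $\phi$ is continuous. In particular, $\EE$ has Hausdorff dimension less than one.
\item[(iii)] For every $m\ge2$ and every closed set $F\ne\T$, there is a dual framelet with $C^\infty$ generators such that $r=1$, $\vmo(\tilde\psi)\ge m$ and $\EE=X_F$. Moreover, $|\qp_ns_x|\le1$ on $\R$ whenever $2^nx\bmod1\in F$.
\end{enumerate}
\end{theorem}

Thus, for each $m\ge2$, the exceptional sets of dual framelets with continuous $\phi$ and $\vmo(\tilde\psi)\ge m$ are precisely the sets $X_F$ with $F\ne\T$ closed. This answers Han's question in both of its readings. The Gibbs phenomenon cannot be avoided everywhere, nor even on a set of positive measure. It can be avoided at the origin, for every $m$. Indeed, for $F=\T\setminus(0,2^{-L})$ the set $X_F$ contains all dyadic rationals. It also contains every number whose binary digits in the positions $L,2L,3L,\dots$ equal $1$, so its dimension is at least $1-1/L$.

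The hypothesis of (ii) cannot be dropped, since the Haar wavelet has $\EE=\R$. The exceptional points in (i) do occur: Alpert's piecewise polynomial multiwavelets \cite{alp93} satisfy $\qp s_0=s_0$.

Our second theorem gives the optimal order of the unavoidable overshoot.

\begin{theorem}\label{thm:size}
\begin{enumerate}
\item[(i)] If a dual framelet satisfies $\vmo(\psi)+\vmo(\tilde\psi)\ge3$ and $\qp$ has width at most $N$, then
\[
G(x)\ge\frac{1}{64\,r^2N^2}\qquad\text{for almost every } x\in\R.
\]
\item[(ii)] For every $m\ge2$ there is a constant $C_m$ with the following property. Whenever $r\in\N$ and $rN\ge C_m$, there is a tight framelet of $C^{m-2}$ splines such that $\phi$ has $r$ entries, $\qp$ has width at most $N$, $\vmo(\psi)\ge m$, and
\[
\|\qp_ns_x\|_\infty\le1+\frac{C_m}{r^2N^2}\qquad\text{for all } x\in\R,\ n\ge0.
\]
\end{enumerate}
\end{theorem}

For scalar orthogonal wavelets, no assumption on vanishing moments is needed at all.

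\begin{theorem}\label{thm:orth}
Let $\{\phi;\psi\}$ be an orthogonal wavelet with $r=1$. Unless $\phi=\pm\chi_{[k,k+1]}$ for some $k\in\Z$, we have $\inf_{x\in\R}G(x)>0$.
\end{theorem}

Kelly \cite{kel96} gave a kernel criterion for the Gibbs phenomenon of orthogonal wavelets and showed that the Haar wavelet is free of it. The general existence results known to us assume either differentiability or two vanishing moments. Shim and Volkmer \cite{sv96} treat continuous scaling functions, not necessarily of compact support, that have a nonzero derivative at a dyadic rational. Han \cite[Corollary~5.6]{han19} assumes continuity and $\vmo(\psi)\ge2$. Non-dyadic points are also discussed in \cite{kel96,shen11}, and Mikayelyan \cite{mik20} proved that Str\"omberg wavelets exhibit the Gibbs phenomenon almost everywhere.

Section~\ref{sec:qp} treats general quasi-projection operators. Its starting point is that Han's moment identity holds without any assumption on the adjoint of $\qp$, once it is averaged over the position of the jump. In Section~\ref{sec:framelet} we prove Theorem~\ref{thm:main} and Theorem~\ref{thm:size}(i) and give an explicit example. The tight framelets of Theorem~\ref{thm:size}(ii) are constructed in Section~\ref{sec:tight}. Section~\ref{sec:orth} contains the proof of Theorem~\ref{thm:orth}.

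\section{Gibbs Phenomenon of Quasi-projection Operators}\label{sec:qp}

In this section $\phi,\tilde\phi$ need not come from a framelet. We assume only that $\qp1=1$ and that $\qp$ has width at most $N$. Let $\tilde\qp_n$ and $\tilde\qp$ be the operators obtained by exchanging $\phi$ and $\tilde\phi$. Define
\[
A(\xi):=\ol{\wh\phi(\xi)}^\tp\wh{\tilde\phi}(\xi),\qquad e_t:=s_t-\qp s_t,\qquad \omega(t):=\esssup_{x\in\R}\big(-s_t(x)e_t(x)\big).
\]
Since $\qp1=1$, we have
\begin{equation}\label{et}
e_t(x)=\int_\R K(x,y)\big(s_t(x)-s_t(y)\big)dy .
\end{equation}
So $e_t$ is supported in $[t-N,t+N]$, and $0\le\omega\le\infty$. Also $e_{t+1}=e_t(\cdot-1)$, so $\omega$ is a function on $\T$. From $\qp_ns_x=[\qp s_{2^nx}](2^n\cdot)$ we get
\begin{equation}\label{orbit}
G(x)=\limsup_{n\to\infty}\omega(2^nx).
\end{equation}
For continuous $\phi$, this reduction to the orbit of $x$ is developed in \cite[Section~5]{han19}. We note that, contrary to a remark made there, the orbit of an irrational number need not be dense in $\T$.

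\begin{lemma}\label{lem:basic}
The function $\omega$ is lower semicontinuous, so $F:=\{t\in\T:\omega(t)=0\}$ is closed. Moreover:
\begin{enumerate}
\item[(i)] $\EE\subseteq X_F$, with equality if $\phi$ is continuous;
\item[(ii)] $G(x)=\sup_\T\omega$ for almost every $x$;
\item[(iii)] if $F\ne\T$, then $X_F$ has Hausdorff dimension less than one.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $t\mapsto s_te_t$ is continuous into $L_2(\R)$. Every sequence converging in $L_2(\R)$ has a subsequence converging almost everywhere, so $\omega$ is lower semicontinuous. If $\omega(2^nx)\to0$, then $\omega$ therefore vanishes at all cluster points of the orbit. This gives $\EE\subseteq X_F$. If $\phi$ is continuous, then $[\qp s_t](x)$ is jointly continuous in $(t,x)$, and
\[
\omega(t)=\max_{0\le u\le N}\max\big\{[\qp s_t](t+u)-1,\ -[\qp s_t](t-u)-1\big\}
\]
is continuous. Then $X_F\subseteq\EE$ by \eqref{orbit}.

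Almost every orbit visits every open arc infinitely often, and the sets $\{\omega>c\}$ are open. This proves (ii).

For (iii), choose an arc $[l2^{-L},(l+1)2^{-L}]$ disjoint from $F$. If $x\in X_F$, the digit $l$ occurs only finitely often in the expansion of $x$ in base $2^L$. The set of all such numbers has dimension $\log(2^L-1)/\log 2^L<1$.
\end{proof}

The second assertion of the next result is Han's identity \cite[Theorems~2.5 and~5.3]{han19}, for which we obtain a short proof. The first assertion is the averaged form.

\begin{prop}\label{prop:identity}
Let $\mu(t):=\int_\R(x-t)e_t(x)dx$. Then
\begin{equation}\label{identity}
\int_0^1\mu(t)dt=\int_0^1\!\int_\R(x-y)^2K(x,y)\,dy\,dx=-A''(0).
\end{equation}
If $\tilde\qp$ reproduces the polynomials of degree at most one, then $\mu(t)=-A''(0)$ for all $t$.
\end{prop}

\begin{proof}
The function $(x-t)e_t(x)$ is invariant under $(x,t)\mapsto(x+1,t+1)$. Its integral over $\R\times[0,1]$ therefore equals its integral over $[0,1]\times\R$. Insert \eqref{et} and use
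\[
\int_\R(x-t)\big(s_t(x)-s_t(y)\big)dt=2\int_y^x(x-t)dt=(x-y)^2 .
\]
This gives the first equality. The second follows by differentiating $A(\xi)=\int_0^1\int_\R e^{i(x-y)\xi}K(x,y)\,dy\,dx$ twice.

For $t<t'$ we have $e_t-e_{t'}=2(\chi-\qp\chi)$ with $\chi:=\chi_{(t,t')}$. This function is orthogonal to every polynomial $p$ with $\tilde\qp p=p$. Under the additional hypothesis, $\alpha:=\int e_t$ and $\beta:=\int xe_t(x)dx$ are thus independent of $t$. Since $e_{t+1}=e_t(\cdot-1)$, we have $\beta=\beta+\alpha$. Hence $\alpha=0$ and $\mu$ is constant.
\end{proof}

Absence of overshoot at $t$ means that $(x-t)e_t(x)\ge0$ for almost every $x$. To turn \eqref{identity} into a lower bound for $\omega$, we show that $e_t$ cannot be too small, because $\qp$ has rank at most $r$ per unit length. The estimate is in the spirit of the second moment bounds for positive operators due to Korovkin \cite{kor57} and Videnskii \cite{vid81}, but $\qp$ need not be positive.

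\begin{lemma}\label{lem:rank}
$\displaystyle D:=\int_0^1\!\int_\R|x-t|\,|e_t(x)|\,dx\,dt\ge\frac1{32r^2}$.
\end{lemma}

\begin{proof}
Fix a compactly supported Borel representative of $\phi$, so that $e_t(x)$ is defined everywhere. Let $L:=2r$. For $\beta,\theta\in(0,1)$, set
\[
t_j:=(j+\beta)/L,\qquad x_i:=(i+\beta+\theta)/L,\qquad \chi_j:=\chi_{(t_j,t_{j+1})}.
\]
For $n\in\N$, consider the matrix $M:=([\qp\chi_j](x_i))_{0\le i,j<nL}$. At most $n+C$ shifts of $\phi$ contribute to $M$, with $C$ independent of $n$. Each contributes a matrix of rank at most $r$, so $\operatorname{rank}M\le r(n+C)$. Let $\Pi$ be the orthogonal projection onto $\ker M$. Its entries have modulus at most one, and therefore
\[
nL-r(n+C)\le\operatorname{tr}\Pi=\operatorname{tr}\big((I-M)\Pi\big)\le\sum_{i,j}|(I-M)_{ij}|.
\]
Since $\chi_j(x_i)=\delta_{ij}$, we have $(I-M)_{ij}=\frac12(e_{t_j}-e_{t_{j+1}})(x_i)$. By periodicity, the last sum is at most $n\sum_{j=0}^{L-1}\sum_{i\in\Z}|e_{t_j}(x_i)|$. Letting $n\to\infty$ gives
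\[
\sum_{j=0}^{L-1}\sum_{i\in\Z}|e_{t_j}(x_i)|\ge L-r=r .
\]
As $|x_i-t_j|\ge\min(\theta,1-\theta)/L$, we conclude that
\[
D=\frac1{L^2}\int_0^1\!\int_0^1\sum_{j=0}^{L-1}\sum_{i\in\Z}|x_i-t_j|\,|e_{t_j}(x_i)|\,d\theta\,d\beta\ge\frac{r}{4L^3}=\frac1{32r^2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:qp}
Suppose that $\qp1=1$ and $A''(0)=0$. This holds, in particular, if $\qp$ reproduces the polynomials of degree at most two.
\begin{enumerate}
\item[(i)] We have $\int_0^1\omega(t)dt\ge(8rN)^{-2}$. Consequently $G(x)\ge(8rN)^{-2}$ for almost every $x$, and $\EE$ has Hausdorff dimension less than one.
\item[(ii)] Suppose also that $\tilde\qp$ reproduces the polynomials of degree at most one. Then $x\in\EE$ if and only if $\qp_ns_x=s_x$ for all large $n$. All such points are rational, there are none if $\phi$ is continuous, and $\inf_{x\notin\EE}G(x)>0$.
\end{enumerate}
\end{theorem}

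\begin{proof}
If $\qp$ reproduces quadratic polynomials, then $\int(x-y)^2K(x,y)dy=0$, so $A''(0)=0$ by \eqref{identity}.

(i) By \eqref{identity}, the function $(x-t)e_t(x)$ has integral zero over $\R\times[0,1]$. So $D$ is twice the integral of its negative part. This negative part is at most $|x-t|\omega(t)$ and vanishes for $|x-t|>N$. Hence $D\le2N^2\int_0^1\omega$. Now apply Lemmas~\ref{lem:rank} and~\ref{lem:basic}.

(ii) Here $\mu\equiv0$ by Proposition~\ref{prop:identity}. If $\omega(t)=0$, then $(x-t)e_t(x)$ is nonnegative with integral zero, so $e_t=0$. Thus $F=\{t:\qp s_t=s_t\}$, which is empty if $\phi$ is continuous. The functions $s_t$, $0\le t<1$, are linearly independent on $(-1,2)$, whereas the range of $\qp$ restricted to $(-1,2)$ is finite-dimensional. Hence $F$ is finite.

If $F=\emptyset$, then $\min_\T\omega>0$ by lower semicontinuity, and we are done. Otherwise choose $0<\delta<1/8$ so that distinct points of $F\cup2F$ are more than $3\delta$ apart, and put $\delta_n:=\dist(2^nx,F)$. Suppose that $\delta_n<\delta$ for all $n\ge n_0$, and let $z_n\in F$ be the point nearest to $2^nx$. Then $\dist(2z_n,z_{n+1})<3\delta$, so $z_{n+1}=2z_n$ and $\delta_{n+1}=2\delta_n$. This forces $\delta_n=0$ for all $n\ge n_0$. In that case $\qp_ns_x=s_x$ for $n\ge n_0$, so $x\in\EE$. Also $x$ is rational, since its orbit is finite. For every other $x$ we have $\delta_n\ge\delta$ infinitely often, and
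\[
G(x)\ge\min\{\omega(t):\dist(t,F)\ge\delta\}>0 .\qedhere
\]
\end{proof}

For operators of accuracy order three, the results of \cite{han19} need the hypothesis on $\tilde\qp$ in item (ii). Item (i) applies without it, and Theorem~\ref{thm:main}(iii) shows that the conclusion cannot then be extended to all points.

\section{Gibbs Phenomenon of Dual Framelet Expansions}\label{sec:framelet}

For a dual framelet we use the following facts from \cite[Proposition~3.1 and the proof of Theorem~3.2]{han19}. The operators $\qp$ and $\tilde\qp$ reproduce the polynomials of degree less than $\vmo(\tilde\psi)$ and $\vmo(\psi)$, respectively, and
\begin{equation}\label{AA}
A(\xi/2)-A(\xi)=\ol{\wh\psi(\xi)}^\tp\wh{\tilde\psi}(\xi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i), (ii)} and Theorem~\ref{thm:size}{\rm(i)}]
Since $\vmo(\tilde\psi)\ge1$, we have $\qp1=1$. In all three statements $\vmo(\psi)+\vmo(\tilde\psi)\ge3$, so the right side of \eqref{AA} is $O(|\xi|^3)$ as $\xi\to0$. Differentiating twice gives $A''(0)=0$. The claims now follow from Theorem~\ref{thm:qp} and Lemma~\ref{lem:basic}.
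\end{proof}

For the converse we need to extend a given pair $\phi,\tilde\phi$ to a dual framelet. For vectors $g,\tilde g$ of generators, denote by $[\tilde g,g]$ the operator $f\mapsto\sum_k\la f,\tilde g(\cdot-k)\ra g(\cdot-k)$. The following criterion is standard.

\begin{lemma}\label{lem:criterion}
Suppose that $\qp1=1$ and $\qp_1-\qp_0=[\tilde\psi,\psi]$, where all entries of $\psi$ and $\tilde\psi$ have bounded variation and integral zero. Then $(\{\tilde\phi;\tilde\psi\},\{\phi;\psi\})$ is a dual framelet.
\end{lemma}

\begin{proof}
An entry $h$ of $\psi$ or $\tilde\psi$ satisfies $|\wh h(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. By the Parseval identity and the Cauchy--Schwarz inequality,
\[
\sum_{j,k}|\la f,h_{j;k}\ra|^2\le\|f\|_2^2\ \sup_\xi\sum_j|\wh h(2^{-j}\xi)|^{1/2}\ \sup_\xi\sum_l|\wh h(\xi+2\pi l)|^{3/2}\le C'\|f\|_2^2 .
\]
The shifts of $\phi$ and $\tilde\phi$ satisfy such a bound by compact support. So both systems have upper frame bounds. By dilation and telescoping, the partial sums in \eqref{df} are $\qp_nf$. Since $\qp1=1$, they converge to $f$ for $f\in H^1(\R)$ by \cite[Theorem~2.3]{han19}. They converge for all $f\in L_2(\R)$ because $\|\qp_n\|=\|\qp\|$. The lower frame bounds follow from \eqref{df} and the upper bounds.
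\end{proof}

Let $\nabla f:=f-f(\cdot-1)$ and $\nabla^*f:=f-f(\cdot+1)$. Then
\[
[\nabla\tilde g,g]=[\tilde g,\nabla^*g],\qquad[\tilde g,\nabla g]=[\nabla^*\tilde g,g].
\]
If $h\in C_c^\infty(\R)$ and $\wh h$ vanishes on $2\pi\Z$, then $\sum_kh(\cdot-k)=0$. Hence $h=\nabla h_1$ with $h_1:=\sum_{k\ge0}h(\cdot-k)\in C_c^\infty(\R)$. By iteration, $h\in\nabla^mC_c^\infty(\R)$ if $\wh h$ vanishes to order $m$ on $2\pi\Z$. We use these facts to move vanishing moments from one side to the other, much as in \cite{dh04}, but we do not assume that the functions are refinable.

\begin{lemma}\label{lem:complete}
Let $m\in\N$ and $\phi,\tilde\phi\in C_c^\infty(\R)$. Suppose that $\wh\phi(0)=1$, that $\sum_k\tilde\phi(\cdot-k)=1$, and that, as $\xi\to0$,
\[
\wh\phi(\xi+2\pi k)=O(|\xi|^m)\quad(k\in\Z\setminus\{0\}),\qquad A(\xi)=1+O(|\xi|^{m+1}).
\]
Then there are $\psi,\tilde\psi\in(C_c^\infty(\R))^5$ such that $(\{\tilde\phi;\tilde\psi\},\{\phi;\psi\})$ is a dual framelet with $\vmo(\tilde\psi)\ge m$.
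\end{lemma}

\begin{proof}
The hypotheses give $\sum_k\phi(\cdot-k)=1$ and $\qp1=\tilde\qp1=1$. We have $\qp_1-\qp_0=[\tilde g,g]$ with
\[
g:=\big(\phi(2\cdot),\ \phi(2\cdot-1),\ \phi\big)^\tp,\qquad \tilde g:=\big(2\tilde\phi(2\cdot),\ 2\tilde\phi(2\cdot-1),\ -\tilde\phi\big)^\tp .
\]
Direct calculation gives
\begin{equation}\label{gg}
\ol{\wh{\tilde g}(\xi)}^\tp\wh g(\xi+2\pi k)=\frac{1+(-1)^k}2\,\ol{\wh{\tilde\phi}(\xi/2)}\,\wh\phi(\xi/2+\pi k)-\ol{\wh{\tilde\phi}(\xi)}\,\wh\phi(\xi+2\pi k).
\end{equation}
This is $O(|\xi|^m)$ for $k\ne0$ and $O(|\xi|^{m+1})$ for $k=0$.

Choose a finitely supported sequence $u:\Z\to\R^3$ such that $\wh u(\xi):=\sum_ku(k)e^{-ik\xi}$ equals $\wh{\tilde g}(\xi)/\wh\phi(\xi)+O(|\xi|^{m+1})$. Put
\[
\tilde g_0:=\tilde g-\sum_ku(k)\phi(\cdot-k),\qquad h:=\sum_ku(k)^\tp g(\cdot+k),\qquad c:=\wh g(0),\qquad\tilde h:=c^\tp\tilde g_0 .
\]
Then $\vmo(\tilde g_0)\ge m+1$, the vector $g-c\phi$ has integral zero, and
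\[
[\tilde g,g]=[\tilde g_0,g-c\phi]+[\tilde h,\phi]+[\phi,h].
\]
Since $\wh h=\ol{\wh u}^\tp\wh g$, formula \eqref{gg} shows that $\wh h$ vanishes to order $m$ on $2\pi\Z$ and to order $m+1$ at $0$. So $h=\nabla^mh_1$ with $h_1\in C_c^\infty(\R)$ and $\int h_1=0$.

Next, $\sum_kc^\tp\tilde g(\cdot-k)=\tilde\qp_11-\tilde\qp_01=0$. Integrating over $[0,1]$ gives $c^\tp\wh u(0)=c^\tp\wh{\tilde g}(0)=0$. Hence $\sum_k\tilde h(\cdot-k)=0$, so $\tilde h=\nabla\tilde h_1$ with $\tilde h_1\in C_c^\infty(\R)$ and $\vmo(\tilde h_1)\ge m$. Therefore $\qp_1-\qp_0=[\tilde\psi,\psi]$ for
\[
\tilde\psi:=\begin{pmatrix}\tilde g_0\\ \tilde h_1\\ (\nabla^*)^m\phi\end{pmatrix},\qquad \psi:=\begin{pmatrix}g-c\phi\\ \nabla^*\phi\\ h_1\end{pmatrix}.
\]
Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

We now start from a positive operator and correct the moments of $\tilde\phi$ by a perturbation that does not affect jumps located in $F$. For a jump at the origin, and for quasi-projection operators only, a moment correction of a similar kind appears in \cite[Proposition~2.7]{han19}.

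\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
Let $\phi$ be the convolution of the centered B-spline of order $m$ with an even nonnegative $C_c^\infty$ function of integral one. Then $\phi$ is even and nonnegative, $\wh\phi(0)=1$, and $\wh\phi$ vanishes to order $m$ on $2\pi\Z\setminus\{0\}$. The operator $\qp^+:=[\phi,\phi]$ is positive and reproduces constants, so $|\qp^+s_t|\le1$ for all $t$.

Let $\zeta\ge0$ be a $C^\infty$ function on $\T$ whose zero set is $F$, and put $\eta:=\zeta\phi$. Then $\sum_k\eta(t-k)=\zeta(t)$. So the sequence $(\eta(t-k))_{k\in\Z}$ vanishes identically if and only if $t\in F$. Also $\wh\eta(0)>0$, because $F\ne\T$.

The Fourier transform of $\nabla^j\eta$ is $\wh\eta(0)(i\xi)^j+O(|\xi|^{j+1})$. The function $(\wh\phi(\xi)-1/\wh\phi(\xi))/(i\xi)$ vanishes at the origin. All these functions have real Taylor coefficients in the variable $i\xi$. Solving a triangular system, we find real $\alpha_1,\dots,\alpha_{m-1}$ such that, for every $L\in\N$, the function
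\[
v:=\sum_{j=1}^{m-1}\alpha_j\nabla^j\eta+[\nabla^m\eta](\cdot-L)
\qquad\text{satisfies}\qquad
\wh v(\xi)=\frac{\wh\phi(\xi)-1/\wh\phi(\xi)}{i\xi}+O(|\xi|^m).
\]
Define $\tilde\phi:=\phi-v'$. Then $\wh{\tilde\phi}=1/\wh\phi+O(|\xi|^{m+1})$, so $A=1+O(|\xi|^{m+1})$. Since $\sum_kv(\cdot-k)=0$, we also have $\sum_k\tilde\phi(\cdot-k)=1$. Lemma~\ref{lem:complete} yields a $C^\infty$ dual framelet with $\vmo(\tilde\psi)\ge m$. Its operator $\qp$ satisfies
\begin{equation}\label{Qv}
\qp s_t=\qp^+s_t+2\sum_kv(t-k)\phi(\cdot-k).
\end{equation}

If $t\in F$, the sum in \eqref{Qv} vanishes. Then $|\qp s_t|\le1$ and $\omega(t)=0$.

Now let $t\notin F$. Choose $M$ so that $\phi$ and all $\nabla^j\eta$ with $j\le m$ are supported in $[-M,M]$, and fix $L>4M$. On $(-\infty,t-2M)$, formula \eqref{Qv} reads $\qp s_t=-1+w$, where
\[
w:=2\sum_k[\nabla^m\eta](t-k-L)\,\phi(\cdot-k)
\]
is supported in $[t-L-2M,t-L+2M]\subset(-\infty,t-2M)$. The coefficient sequence of $w$ is finitely supported, nonzero, and has sum zero. So $w\ne0$ and $\int w=0$. Thus $w$ takes negative values, and $\omega(t)>0$.

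The zero set of $\omega$ is therefore exactly $F$, and $\EE=X_F$ by Lemma~\ref{lem:basic}.
\end{proof}

For $m=2$ and a jump at the origin, there is a small spline example.

\begin{example}
Let $\phi(x):=\max(1-|x|,0)$ and $\tilde\phi:=2\chi_{[-1/2,1/2]}-\frac12\chi_{[-1,1]}$. Put
\[
\psi^1:=\phi(2\cdot-1)-\tfrac14\big(\phi+\phi(\cdot-1)\big),\qquad\psi^2:=\phi(\cdot-1)-\phi .
\]
Let $\tilde\psi^1,\tilde\psi^2$ vanish outside $[-\frac12,\frac32]$ and take the values
\[
\tfrac12(1,-3,-5,7,7,-5,-3,1)\qquad\text{and}\qquad\tfrac18(1,-3,-1,11,-11,1,3,-1)
\]
on its eight consecutive subintervals of length $\frac14$. Write $c_k:=\la f,2\tilde\phi(2\cdot-k)\ra$, $d_k:=\la f,\tilde\phi(\cdot-k)\ra$ and $\lambda_k:=c_{2k+1}-\frac12(c_{2k}+c_{2k+2})$. The refinement equation of $\phi$ gives
\[
\qp_1f-\qp_0f=\sum_k\lambda_k\psi^1(\cdot-k)+\sum_k\big(c_{2k}-d_k+\tfrac14(\lambda_{k-1}+\lambda_k)\big)\phi(\cdot-k).
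\]
Comparing values on intervals of length $\frac14$, we find that $\lambda_k=\la f,\tilde\psi^1(\cdot-k)\ra$ and that the coefficient of $\phi(\cdot-k)$ is $\la f,\tilde\psi^2(\cdot-k+1)-\tilde\psi^2(\cdot-k)\ra$. Hence $\qp_1-\qp_0=[\tilde\psi,\psi]$. By Lemma~\ref{lem:criterion} we have a dual framelet, with $\vmo(\psi)=1$ and $\vmo(\tilde\psi)=2$. Since $d_k=\sgn k$ for $f=s_0$,
\[
[\qp s_0](x)=\max(-1,\min(x,1)).
\]
So there is no Gibbs phenomenon at any dyadic rational.
\end{example}

\section{Tight Framelets with Overshoot of Optimal Order}\label{sec:tight}

In this section we prove Theorem~\ref{thm:size}(ii). Fix $m\ge2$. Constants may depend on $m$ but not on the parameter $L$ below. Let $B_m$ be the B-spline of order $m$ supported in $[0,m]$, and put
\[
\beta(\xi):=|\wh{B_m}(\xi)|^2=\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^{2m},\qquad\text{so that}\quad\beta(2\xi)=\cos^{2m}(\xi/2)\beta(\xi).
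\]
We use the oblique extension principle \cite{chs02,dhrs03}, combined with the Fej\'er--Riesz lemma, in the following form. Let $\Theta$ be a positive trigonometric polynomial with real coefficients and $\Theta(0)=1$. Suppose that $S:=1/\Theta$ satisfies
\begin{equation}\label{oep}
S(2\xi)\ge\cos^{2m}(\xi/2)S(\xi)+\sin^{2m}(\xi/2)S(\xi+\pi),\qquad\xi\in\R .
\end{equation}
Let $\theta$ be a real sequence supported in $[0,\deg\Theta]$ with $|\wh\theta|^2=\Theta$, and let $\phi:=\sum_k\theta(k)B_m(\cdot-k)$. Then there is a tight framelet $\{\phi;\psi\}$ in which the entries $\psi^\ell$ are finite real combinations of the functions $B_m(2\cdot-k)$, and
\begin{equation}\label{psi}
\sum_\ell|\wh{\psi^\ell}(2\xi)|^2=\beta(\xi)\Theta(\xi)-\beta(2\xi)\Theta(2\xi).
\end{equation}

The Taylor series $(\arcsin y/y)^{2m}=1+\sum_{j\ge1}p_jy^{2j}$ has positive coefficients, with $p_1=m/3$. Put
\[
P(\xi):=\sum_{j=1}^{m-1}p_j\sin^{2j}(\xi/2),\qquad R:=1/\beta-1-P .
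\]
Then $R=O(|\xi|^{2m})$. The choice $\Theta=1+P$ is the one made in \cite{dhrs03}. We keep the correction $P$ only at frequencies of size about $1/L$ or less, which spreads it over a long interval in space. For an integer $L\ge2$, define
\begin{equation}\label{Theta}
H(\xi):=\frac{\sin^2(L\xi/2)}{L^2\sin^2(\xi/2)},\qquad\sigma:=(1-H)^{m-1},\qquad\Theta:=1+P(1-\sigma).
\end{equation}
The normalized Fej\'er kernel $H$ has Fourier coefficients $L^{-2}\max(L-|k|,0)$, and $0\le H\le1$. Hence $1\le\Theta\le1+P$ and $\deg\Theta\le(m-1)L$.

\begin{lemma}\label{lem:oep}
For all sufficiently large $L$, the function $\Theta$ in \eqref{Theta} satisfies \eqref{oep}.
\end{lemma}

\begin{proof}
Both sides of \eqref{oep} are $\pi$-periodic, and $S\le1$. So it suffices to prove
\begin{equation}\label{goal}
S(2\xi)-\cos^{2m}(\xi/2)S(\xi)\ge\sin^{2m}(\xi/2),\qquad|\xi|\le\pi/2 .
\end{equation}
We shall choose a small $\delta>0$ independent of $L$, and then take $L\ge1/\delta$.

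First let $|\xi|\le\delta$. The Fej\'er kernel satisfies $1-H(2\xi)\ge c_0\min(1,L^2\xi^2)$ on $[-\pi/2,\pi/2]$, with an absolute constant $c_0>0$. Therefore
\[
1-H(2\xi)\ge c_0\delta^{-2}\xi^2 .
\]
From $H(2\xi)\cos^2(\xi/2)=H(\xi)\cos^2(L\xi/2)\le H(\xi)$ we get
\[
1-H(\xi)\le1-H(2\xi)+\xi^2\le(1+\delta^2/c_0)\big(1-H(2\xi)\big).
\]
For small $\delta$ it follows that
\begin{equation}\label{sigma}
\sigma(\xi)\le2\sigma(2\xi),\qquad\sigma(2\xi)\ge(c_0\delta^{-2})^{m-1}\xi^{2m-2}.
\end{equation}
Let $h:=S-\beta=S\beta(P\sigma+R)$. The left side of \eqref{goal} equals $h(2\xi)-\cos^{2m}(\xi/2)h(\xi)$. Uniformly in $L$, we have $S\beta R=O(|\xi|^{2m})$ and $S\beta P=\kappa\xi^2(1+O(\xi^2))$, where $\kappa:=m/12$. By \eqref{sigma}, for small $\delta$ the left side of \eqref{goal} is at least
\[
\kappa\xi^2\big(3\sigma(2\xi)-\tfrac54\sigma(\xi)\big)-C\xi^{2m}\ge\Big(\frac\kappa2(c_0\delta^{-2})^{m-1}-C\Big)\xi^{2m}\ge\xi^{2m}.
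\]
This proves \eqref{goal} for $|\xi|\le\delta$, and we now fix $\delta$.

On $\delta\le|\xi|\le\pi/2$ we have $H(2\xi)\le(L\sin\delta)^{-2}$. So $S(2\xi)\to1$ uniformly there as $L\to\infty$. Since $m\ge2$, the function $1-\cos^{2m}(\xi/2)-\sin^{2m}(\xi/2)$ has a positive minimum on this set. As $S(\xi)\le1$, inequality \eqref{goal} holds there for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}{\rm(ii)}]
Let $L\ge m$ be large enough for Lemma~\ref{lem:oep}, and let $\{\phi;\psi\}$ be the resulting tight framelet. We have $\beta\Theta=1-\beta(P\sigma+R)=1+O(|\xi|^{2m})$, so $\vmo(\psi)\ge m$ by \eqref{psi}. The function $\phi$ is supported in $[0,mL]$, so $\qp$ has width at most $mL$.

Write $P=|1-e^{-i\xi}|^2P_1$ with a trigonometric polynomial $P_1$. Then $\Theta=1+(1-e^{-i\xi})\wh\gamma$, where
\[
\wh\gamma(\xi):=\big[(1-e^{i\xi})H(\xi)\big]\,P_1(\xi)\sum_{j=0}^{m-2}(1-H(\xi))^j .
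\]
The Fourier coefficients of the bracket have modulus at most $L^{-2}$. Those of the remaining factor have an $\ell_1$ norm that is bounded independently of $L$. Hence $\|\gamma\|_\infty\le CL^{-2}$.

For $t\in\R$, the sequence $c(k):=\la s_t,B_m(\cdot-k)\ra$ is nondecreasing from $-1$ to $1$, so $\|\nabla c\|_{\ell_1}=2$. Since $|\wh\theta|^2=\Theta$,
\[
\qp s_t=\sum_k\big(c(k)+[\gamma*\nabla c](k)\big)B_m(\cdot-k).
\]
The B-splines are nonnegative and sum to one. Thus $\|\qp s_t\|_\infty\le1+2CL^{-2}$ for all $t$.

Given $r$ and $N$ with $rN$ large, take $L:=\lfloor rN/m\rfloor$. Replace each generator $f$ by the $r$ generators $\sqrt r f(r\cdot-j)$, $0\le j<r$. The new system is the image of the old one under the unitary map $f\mapsto\sqrt rf(r\cdot)$. It is therefore a tight framelet with the same vanishing moments and the same bound on all $\|\qp_ns_x\|_\infty$. Its kernel $rK(rx,ry)$ has width at most $mL/r\le N$.
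\end{proof}

\section{Gibbs Phenomenon of Orthogonal Wavelet Expansions}\label{sec:orth}

Let $\{\phi;\psi\}$ be an orthogonal wavelet with $r=1$. With only one vanishing moment, Proposition~\ref{prop:identity} gives no contradiction, and we argue instead at the two ends of the support of $\phi$.

We begin with some standard normalizations; see \cite{daubook}. The functions $\phi_{1;k}$ together with the entries of $\psi_{j;k}$, $j\ge1$, form an orthonormal basis, and $\phi$ is orthogonal to the latter. So $\phi$ is a finite combination of the $\phi_{1;k}$. After an integer shift and a change of sign, which do not affect $\qp$, we have
\begin{equation}\label{ref}
\phi=2\sum_{k=0}^Na(k)\phi(2\cdot-k),\qquad a(0)a(N)\ne0,\qquad\sum_k\phi(\cdot-k)=1,
\end{equation}
and $\phi$ is supported in $[0,N]$. If $N=1$, then $\phi=\chi_{[0,1]}$. By orthonormality, the polynomial $\mathsf a(z):=\sum_ka(k)z^k$ satisfies $\mathsf a(z)\mathsf a(1/z)+\mathsf a(-z)\mathsf a(-1/z)=1$. As $\mathsf a(0)\ne0$, the polynomials $\mathsf a(z)$ and $\mathsf a(-z)$ are coprime.

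Local linear independence of the shifts of $\phi$ on intervals is due to Meyer \cite{mey91} and to Lemari\'e and Malgouyres \cite{lm91}. We need it on sets of positive measure, so we include a complete proof.

\begin{lemma}\label{lem:lli}
Let $\Phi(x):=(\phi(x),\dots,\phi(x+N-1))^\tp$. For every nonzero row vector $\ell\in\R^N$, we have $\ell\Phi(x)\ne0$ for almost every $x\in(0,1)$. In particular, $\phi\ne0$ almost everywhere on $(0,N)$.
\end{lemma}

\begin{proof}
For $d\in\{0,1\}$, let $T_d:=(2a(2i+d-j))_{0\le i,j<N}$. By \eqref{ref}, $\Phi((x+d)/2)=T_d\Phi(x)$ on $(0,1)$. So for each dyadic interval $I=2^{-n}(l,l+1)\subseteq(0,1)$ there is a product $T_I$ of $n$ of these matrices with
\[
\Phi(2^{-n}(x+l))=T_I\Phi(x),\qquad x\in(0,1).
\]
The matrices $T_d$ are invertible. Indeed, suppose that $T_dv=0$, and let $\mathsf v(z):=\sum_{j=0}^{N-1}v_jz^j$. The product $\mathsf a\mathsf v$ has degree at most $2N-1$, and all its coefficients with index congruent to $d$ modulo $2$ vanish. Thus $\mathsf a(z)\mathsf v(z)=\pm\mathsf a(-z)\mathsf v(-z)$. By coprimality, $\mathsf a(-z)$ divides $\mathsf v$. Since $\deg\mathsf v<N$, we get $v=0$.

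Next we show that $\ell=0$ if $f:=\sum_{i=0}^{N-1}\ell_i\phi(\cdot+i)$ vanishes almost everywhere on $(0,1)$. Applying \eqref{ref} $n$ times gives $f=\sum_kb_k\phi(2^n\cdot-k)$. Induction on $n$ shows that $\ell T_I=(b_l,b_{l-1},\dots,b_{l-N+1})$ for $I=2^{-n}(l,l+1)$. Take $2^n\ge2N-1$ and $l=N-1$. For $0\le k\le N-1$, the function $\phi(2^n\cdot-k)$ is supported in $[0,1]$, so $b_k=2^n\la f,\phi(2^n\cdot-k)\ra=0$. Hence $\ell T_I=0$, and so $\ell=0$.

Finally, suppose that $\ell\ne0$ and that $\ell\Phi$ vanishes on a set of positive measure. By the Lebesgue density theorem, there are dyadic intervals $I_n$ in which the relative measure of this set tends to one. The unit vectors $\ell^{(n)}:=\ell T_{I_n}/|\ell T_{I_n}|$ then satisfy $\ell^{(n)}\Phi\to0$ in measure on $(0,1)$. The limit $\ell^*$ of a convergent subsequence is a unit vector with $\ell^*\Phi=0$ almost everywhere. This contradicts the previous paragraph.
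\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
Let $N\ge2$. By \eqref{orbit} and the lower semicontinuity of $\omega$ on the compact set $\T$, it suffices to show that $\omega$ has no zero. Suppose that $\omega(t)=0$. Then, almost everywhere,
\begin{equation}\label{signs}
1+\qp s_t\ge0\ \text{ on }(-\infty,t),\qquad1-\qp s_t\ge0\ \text{ on }(t,\infty).
\end{equation}
Write $\qp s_t=\sum_kc_k\phi(\cdot-k)$. Then $c_k=-1$ for all small $k$ and $c_k=1$ for all large $k$. Let $p$ be the least index with $c_p\ne-1$, and let $q$ be the greatest index with $c_q\ne1$. The function $1+\qp s_t$ vanishes on $(-\infty,p)$, the function $1-\qp s_t$ vanishes on $(q+N,\infty)$, and
\begin{equation}\label{ends}
\begin{aligned}
1+\qp s_t&=(1+c_p)\phi(\cdot-p)&&\text{on }(p,p+1),\\
1-\qp s_t&=(1-c_q)\phi(\cdot-q)&&\text{on }(q+N-1,q+N).
\end{aligned}
\end{equation}

We claim that, for some $\varepsilon>0$, the function $\phi$ does not change sign on $(0,\varepsilon)$ and does not change sign on $(N-\varepsilon,N)$. If $e_t=0$, then $1\pm\qp s_t\ge0$ on all of $\R$, and the claim follows from \eqref{ends}. Suppose that $e_t\ne0$. The compactly supported function $e_t$ is orthogonal to all shifts of $\phi$, and hence to $1$ and to $\qp s_t$. Therefore
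\[
0<\|e_t\|_2^2=\la e_t,s_t\ra=2\int_{-\infty}^t(1+\qp s_t)=2\int_t^\infty(1-\qp s_t).
\]
This forces $p<t<q+N$, and the claim follows from \eqref{signs} and \eqref{ends}.

For $0<x<1$, equation \eqref{ref} gives
\[
\phi(x/2)=2a(0)\phi(x),\qquad\phi(N-x/2)=2a(N)\phi(N-x).
\]
Iterating these identities, we see that $\phi$ does not change sign on $(0,1)$ and does not change sign on $(N-1,N)$. By Lemma~\ref{lem:lli}, it is nonzero almost everywhere on both intervals. Hence
\[
\la\phi,\phi(\cdot+N-1)\ra=\int_0^1\phi(x)\phi(x+N-1)dx\ne0 .
\]
Since $N\ge2$, this contradicts the orthogonality of the shifts of $\phi$.
\end{proof}

The proof uses compact support in an essential way, and we do not know whether Theorem~\ref{thm:orth} holds under a decay condition alone. We also do not know whether $\EE$ can be nonempty for a scalar biorthogonal wavelet with continuous $\phi$ and $\vmo(\tilde\psi)\ge2$. Theorem~\ref{thm:main}(ii) applies to such bases, but the framelets constructed in Section~\ref{sec:framelet} are redundant.

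\end{document}
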